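\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\SQ}{\mathbf{SQ}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\topp}{\operatorname{top}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{Minimal elements and quotients of higher Bruhat orders of types B and C}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that each higher Bruhat order of type $B$ or $C$ has a unique minimal and a unique maximal element, as conjectured by Danilov, Karzanov and Koshevoy, and that its proper part is a homotopy sphere. We also show that all directed paths lift along their morphism from type $B$ to type $C$ and, in even dimensions, along their morphisms to type $A$. This settles their second conjecture and two of the three assertions of the third. The remaining assertion is proved in dimension four.
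\end{abstract}

\section{Introduction}

The higher Bruhat orders of Manin and Schechtman~\cite{MS} generalize the weak order on permutations. They can be realized as the posets $\mathbf Q(n,d)$ of \emph{cubillages} of cyclic zonotopes $Z(n,d)$, see~\cite{KV,Z}, and each of them has one minimal and one maximal element. Danilov, Karzanov and Koshevoy~\cite{DKK} obtained analogs of types $C$ and $B$ from the cubillages that are invariant under reversing the colors. These cubillages, linked by symmetric flips, form an acyclic digraph $\SQ(n,d)$. It is denoted by $\mathbf C(m,d)$ for $n=2m$ and by $\mathbf B(m,d)$ for $n=2m+1$. (Earlier treatments of type $B$ in dimensions $d\le2$ are~\cite{Eln,SAV}.)

The main theorems of~\cite{DKK} concern two morphisms. The \emph{reduction} $red\colon\mathbf B(m,d)\to\mathbf C(m,d)$ is shown to be surjective with connected fibers, and a \emph{core} mapping $cor\colon\SQ(n,2k)\to\mathbf Q(\lceil n/2\rceil,k)$ is constructed. A surjective morphism is called \emph{full} if each arrow of its target is the image of an arrow. Three conjectures are posed there.
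\begin{itemize}
\item[] \textbf{Conjecture 1.} The digraph $\SQ(n,d)$ has just one source and just one sink.
\item[] \textbf{Conjecture 2.} The mapping $red$ is full.
\item[] \textbf{Conjecture 3.} The mapping $cor$ is surjective and full, and its fibers are connected.
\end{itemize}
Conjecture~1 was verified in~\cite{DKK} for $d=2$, for $n=d+3$, and for $n$ even and $d$ odd (for the last case see also~\cite{DKKf}). Conjectures~2 and~3 are stated there to hold for $d=2$. We know of no further cases in the literature.

We prove Conjectures~1 and~2 for all parameters, and the surjectivity and fullness in Conjecture~3 for all even $d$. In fact, whole directed paths lift along $red$ and $cor$. So both mappings are quotient maps of posets, as in Williams' theorem~\cite{W} on higher Stasheff--Tamari orders. We prove the connectedness of the fibers of $cor$ for $d=4$ only; for even $d\ge6$ it remains open.

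Our starting point is the classical way of simplifying a cubillage by pushing out its last color, cf.~\cite{Z,UMN}. In the symmetric setting the two extreme colors have to move together, and they can obstruct each other. The main idea is to contract all obstructing places at once in the natural order on the cubes. The contracted relation is still acyclic, and a minimal element of it gives the desired flip.

Section~\ref{s2} collects facts on cubillages and proves the contraction lemma, and Section~\ref{s3} restates symmetric flips in terms of signs. Conjecture~1 is proved in Section~\ref{s4}, and Conjecture~2 in Section~\ref{s5}. Sections~\ref{s6} and~\ref{s7} deal with Conjecture~3. In the final Section~\ref{s8} we find the homotopy type of $\SQ(n,d)$.

\section{Preliminaries. Signs and natural orders}\label{s2}

Let $E$ be a finite set of real numbers, called \emph{colors}, and let $Gr(E,d)$ be the set of its $d$-element subsets. A disjoint union is written as $X+Y$, and braces around single colors are omitted. The \emph{stick} of a set $F$ is $Gr(F,|F|-1)$ in the lexicographic order, which runs from $F\setminus\max F$ to $F\setminus\min F$. Two distinct sets are \emph{adjacent} if they belong to one stick. Two distinct sticks share at most one member. For a color $c$, put $\eps_c(X):=(-1)^{|\{x\in X\colon x>c\}|}$.

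The zonotope $Z(E,d)$ is the sum of the segments $[0,\xi_c]$, $c\in E$, where $\xi_c=(1,c,\ldots,c^{d-1})$. A \emph{cubillage} is a fine zonotopal tiling of it, and $\mathbf Q(E,d)$ is the digraph of cubillages and raising flips. A cubillage has one \emph{cube} of each \emph{type} $D\in Gr(E,d)$. Its vertices are labeled by subsets $X\subseteq E$, where $X$ stands for $\sum_{c\in X}\xi_c$. A tiled fragment that is a translate of $Z(F,d)$ is a \emph{capsid} of type $F$ if $|F|=d+1$, and a \emph{barrel} if $|F|=d+2$.

\medskip\noindent\textbf{Signs.}
We encode a cubillage by the function $s\colon Gr(E,d+1)\to\{1,-1\}$ that equals $-1$ exactly on its inversions. The following facts are standard; see~\cite{MS,Z,FW,UMN}.
\begin{itemize}
\item[(F1)] The functions arising in this way are exactly the \emph{bi-convex} ones, that is, those weakly monotone on each stick. A set $K$ is the type of a capsid if and only if changing $s(K)$ preserves bi-convexity. Then $K$ is called \emph{flippable}, and the change is the \emph{flip} in that capsid; it is \emph{raising} if $1$ becomes $-1$. Every cubillage is reached by raising flips from the \emph{standard} one, $s\equiv1$. The cubillage $s\equiv-1$ is \emph{anti-standard}.
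\item[(F2)] Let $K=\{k_0<\cdots<k_d\}$. Exactly one of the sets $\{k_d,k_{d-2},\ldots\}$ and $\{k_{d-1},k_{d-3},\ldots\}$ has the form $X\cap K$ for a vertex $X$, and it is the first one precisely when $s(K)=-1$. Hence the vertices of the cube of type $D$ contain a color $c\notin D$ if and only if $\eps_c(D)s(D+c)=-1$.
\item[(F3)] For each $K\in Gr(E,d+1)$, join every two members of its stick by an arc. Direct it from the earlier member to the later one if $s(K)=1$, and oppositely if $s(K)=-1$. The resulting \emph{natural digraph} $G(s)$ on $Gr(E,d)$ is acyclic.
\item[(F4)] Let a real function $f$ on $Gr(E,d)$ be strictly monotone on each stick. Put $s(K)=1$ if $f$ decreases on the stick of $K$, and $s(K)=-1$ otherwise. Then $s$ is bi-convex.
\end{itemize}

\noindent\textbf{Adding a color.}
Move the last color to the front of the order and change the signs of all sets containing it. On each affected stick, the signs $(a_0,\ldots,a_{d+1})$ become $(-a_1,\ldots,-a_{d+1},a_0)$, so monotonicity is neither lost nor gained. For $c\notin E$, doing this with all colors greater than $c$ turns $s$ into $\eps_cs$. Let $G_c(s)$ be the natural digraph of $\eps_cs$ in this \emph{rotated order}. It is acyclic by~(F3). For $c\in E$, the notation $G_c(s)$ refers to the restriction of $s$ to $E\setminus c$.

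\begin{lemma}\label{add}
Let $c\notin E$ and $\phi\colon Gr(E,d)\to\{1,-1\}$. Extend a bi-convex function $s$ to $E+c$ by $s(D+c):=\eps_c(D)\phi(D)$. The extension is monotone on the stick of $K+c$ if and only if $\phi$ does not increase along the arcs of $G_c(s)$ within $Gr(K,d)$.
\end{lemma}
\begin{proof}
After the rotation we may assume that $c$ is the last color. Then the signs on the stick of $K+c$ are $s(K)$ followed by the values of $\phi$ on the stick of $K$.
\end{proof}

\begin{lemma}\label{contr}
Let $K_1,\ldots,K_p$ be flippable in $s$ and pairwise non-adjacent. Then the \emph{blocks} $Gr(K_i,d)$ are disjoint, and contracting each of them to a vertex leaves $G_c(s)$ acyclic. The same holds for $G(s)$.
\end{lemma}
\begin{proof}
Two sets with a common $d$-subset are adjacent, so the blocks are disjoint. No stick contains two of the $K_i$. Hence any subfamily of them can be flipped simultaneously, which reverses just the arcs within the corresponding blocks. Suppose that the contracted digraph has a simple directed cycle. If this cycle enters a block at one vertex and leaves it at another, choose the sign of $K_i$ so that an arc goes from the former vertex to the latter. This yields a cycle in the digraph of a bi-convex function, contrary to~(F3).
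\end{proof}

The blocks and the remaining single vertices are called \emph{classes}. A \emph{potential} is a real function that is constant on each class, takes distinct values on distinct classes, and decreases along each arc between classes. By the lemma, a potential exists.

\section{Symmetric flips in terms of signs}\label{s3}

From now on, unless stated otherwise, $n>d$ and $E=\{-m,\ldots,-1,1,\ldots,m\}$ for $n=2m$, with the color $0$ added for $n=2m+1$. Write $x^\circ:=-x$, and similarly for sets. A set $X$ is \emph{symmetric} if $X^\circ=X$, and a cubillage is symmetric if $s(K^\circ)=s(K)$ for all $K$. The involution reverses the order on sticks. Therefore:
\begin{equation}\label{const}
\text{a symmetric $s$ is constant on the stick of each symmetric $(d+2)$-set.}
\end{equation}
For the same reason, the involution reverses all arcs of $G(s)$.

The arrows of $\SQ(n,d)$ are of three sorts~\cite[Sect.~5]{DKK}. Each replaces standard fillings by anti-standard ones. A \emph{simple} flip does so in a symmetric capsid. A \emph{double} flip does so in two mutually symmetric capsids without a common cube. A \emph{barrel} flip does so in a symmetric barrel.

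\begin{lemma}\label{arrow}
Let $s,s'\in\SQ(n,d)$ satisfy $s(K)\ge s'(K)$ for all $K$, and let $\Delta$ consist of the sets on which they differ. There is an arrow $s\to s'$ if and only if $\Delta$ is a single set, or a pair $\{K,K^\circ\}$, or the stick of a symmetric $(d+2)$-set.
\end{lemma}
\begin{proof}
Necessity is clear, and so is the case of a single set. Let $\Delta=\{K,K^\circ\}$. These two sets are not adjacent, since otherwise, by~\eqref{const}, $\Delta$ would contain the whole stick of $K\cup K^\circ$. So each of them is flippable, and their capsids share no cube.

Let $\Delta$ be the stick of $F$. Any other stick meets $\Delta$ at most once, so changing the signs on $\Delta$ in the lexicographic order is a sequence of ordinary flips. In each of them, the vertices of the cubes involved have one and the same intersection with $E\setminus F$, which the flip preserves. Any two $d$-subsets of $F$ are linked through members of $\Delta$. Thus all cubes with types in $Gr(F,d)$ lie in one translate of $Z(F,d)$, and they fill it by comparison of volumes. This is the required barrel.
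\end{proof}

\section{Proof of Conjecture 1}\label{s4}

\begin{theorem}\label{T1}
For all $n>d\ge1$, each symmetric cubillage lies on a directed path in $\SQ(n,d)$ from the standard cubillage to the anti-standard one. In particular, Conjecture~1 is true.
\end{theorem}

This will follow from the next lemma.

\begin{lemma}\label{key}
If $s\in\SQ(n,d)$ has an inversion containing $m$, then $s$ admits a lowering symmetric flip that changes only sets meeting $\{m,m^\circ\}$.
\end{lemma}
\begin{proof}
Let $G:=G_m(s)$, and let $U\ne\emptyset$ consist of its vertices $D$ with $s(D+m)=-1$. By Lemma~\ref{add}, no arc leaves $U$. Moreover, for $B\subseteq U$,
\begin{equation}\label{rem}
\begin{gathered}
\text{changing $s(D+m)$ for all $D\in B$ preserves bi-convexity}\\
\text{if and only if no arc goes from $U\setminus B$ to $B$.}
\end{gathered}
\end{equation}
Let $W$ consist of the elements of $U$ entered by no arc from $U$. For $D\in W$, the inversion $K=D+m$ is flippable, and so is $K^\circ$. If $K$ and $K^\circ$ are equal or non-adjacent, Lemma~\ref{arrow} gives a simple or double flip, and we are done.

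So assume that $K$ and $K^\circ$ are adjacent for every $D\in W$, and put $F_D:=K\cup K^\circ$. By~\eqref{const}, the whole stick of $F_D$ consists of inversions. Being flippable, $K$ is an end of this stick, and $m\in K$ implies $K=F_D\setminus m^\circ$. Thus every $D\in W$ is symmetric, $F_D=D+m+m^\circ$, and the block $B_D:=Gr(D+m^\circ,d)$ is contained in $U$.

The sets $D+m^\circ$, $D\in W$, are flippable in $s$, and hence in its restriction to $E\setminus m$. They are pairwise non-adjacent. Indeed, if $D\setminus D'$ and $D'\setminus D$ were single colors for symmetric $D,D'$, both colors would be $0$. By Lemma~\ref{contr}, contracting all the blocks $B_D$ leaves $G$ acyclic. Since $U$ is a union of classes, some class $B\subseteq U$ is entered by no arc from $U\setminus B$.

If $B$ were an uncontracted vertex, it would belong to $W$. But each $D\in W$ lies in the block $B_D$. Therefore $B=B_D$ for some $D\in W$. By~\eqref{rem}, we can change the signs of all members of the stick of $F_D$ that contain $m$. Its only other member, $D+m^\circ$, is flippable on its own. Since any other stick meets the stick of $F_D$ at most once, changing all signs on the latter preserves bi-convexity. By Lemma~\ref{arrow}, this is a barrel flip.
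\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Applying Lemma~\ref{key} repeatedly, we descend from $s$ to a cubillage in which no inversion meets $\{m,m^\circ\}$. If $n-2\le d$, it is standard. Otherwise consider the mapping
\[
i\colon\SQ(n-2,d)\to\SQ(n,d)
\]
that gives the sign $1$ to all sets meeting $\{m,m^\circ\}$. It preserves bi-convexity, because a new stick has at most one member avoiding $m$ and $m^\circ$, and such a member is an end. It preserves arrows by Lemma~\ref{arrow}. The cubillage we have reached is in the image of $i$, so induction on $n$ completes the descent. The ascent follows by applying $s\mapsto-s$.
\end{proof}

\section{Lifting paths from type C to type B}\label{s5}

The mapping $red$ restricts $s$ to the sets avoiding the color $0$. It sends each arrow to an arrow or to a single vertex~\cite[Prop.~8.1]{DKK}. Repeated vertices in the image of a path are ignored.

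\begin{theorem}\label{T2}
Each directed path in $\mathbf C(m,d)$ is the image under $red$ of a directed path in $\mathbf B(m,d)$. In particular, Conjecture~2 is true.
\end{theorem}
\begin{proof}
Let $E$ be the set of $2m$ nonzero colors. For $D\in Gr(E,d)$ we have $\eps_0(D^\circ)=(-1)^d\eps_0(D)$. If $d$ is even, extend each $s$ by $s(D+0):=\eps_0(D)$; this corresponds to the boundary membrane used in~\cite[Sect.~8]{DKK}. The extension is symmetric, it is bi-convex by Lemma~\ref{add}, and it preserves arrows by Lemma~\ref{arrow}.

Now let $d$ be odd. By Theorem~\ref{T1}, we may assume that the path $s_0\to\cdots\to s_N$ goes from the standard cubillage to the anti-standard one. There are no symmetric sets of odd size, and hence no barrel flips. So the $j$th arrow changes sets $K_j$ and $K_j^\circ$ that are equal or non-adjacent. The function $\tau(K_j)=\tau(K_j^\circ):=j$ is then strictly monotone on each stick.

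\smallskip\emph{Step 1: recording the path in one cubillage.}
Add new colors $z_1<\cdots<z_N$ greater than $m$, and define $\hat s$ on the $(d+2)$-subsets of the enlarged set as follows. On subsets of $E$, it is obtained from $\tau$ by~(F4). Next, $\hat s(K+z_j):=s_j(K)$ for $K\subseteq E$. Finally, $\hat s:=-1$ on the sets with two or more new colors.

This function is bi-convex. For a stick with one new color $z_j$, apply Lemma~\ref{add}, noting that $s_j(K)=-1$ if and only if $\tau(K)\le j$. On the stick of $K+z_i+z_j$ with $i<j$, the signs are $s_i(K),s_j(K),-1,\ldots,-1$. On sticks with more new colors, $\hat s$ is constant. The same check, with $s_{j-1}$ in place of $s_j$, shows that $K_j+z_j$ and $K_j^\circ+z_j$ are flippable. These sets, over all $j$, are pairwise non-adjacent.

Contract their blocks in $G_0(\hat s)$, take a potential $f$, and put $f_j(D):=-f(D+z_j)$ for $D\in Gr(E,d)$. We claim that:
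\begin{itemize}
\item[(a)] $f_j$ is constant on $Gr(K_j,d)$ and on $Gr(K_j^\circ,d)$, and strictly decreases along all arcs of $G_0(s_j)$ not within these blocks;
\item[(b)] $\eps_0(D)f_j(D)$ strictly decreases as $j$ grows.
\end{itemize}
Indeed, the rotated sign of $K+z_j$ is $-\eps_0(K)s_j(K)$. So the arcs among the sets $D+z_j$ are opposite to those of $G_0(s_j)$, which gives~(a). For $i<j$, the rotated sign of $D+z_i+z_j$ is $-\eps_0(D)$, and $D+z_i$ precedes $D+z_j$ in its stick. This gives~(b).

\smallskip\emph{Step 2: symmetrization.}
The involution reverses the rotated order on $E$. It preserves $\eps_0s_j$, since $d+1$ is even. Hence it reverses the arcs of $G_0(s_j)$. Also $\eps_0(D^\circ)=-\eps_0(D)$. It follows that the functions
\[
g_j(D):=f_j(D)-f_j(D^\circ)
\]
satisfy (a) and (b) too, and that $\eps_0g_j$ is invariant under the involution. As $D\ne D^\circ$, we have $g_j(D)=0$ only if $D$ and $D^\circ$ are in one block. So the zeros of $g_j$ are the members of $Gr(K_j,d)$ when $K_j=K_j^\circ$, and there are no zeros otherwise.

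\smallskip\emph{Step 3: the lifted path.}
Extend $s_{j-1}$ to $p_j$ and $s_j$ to $q_j$ by giving $D+0$ the sign of $\eps_0(D)g_j(D)$. Here a zero is read as $1$ in $p_j$ and as $-1$ in $q_j$. Both extensions are symmetric. They are bi-convex by~(a) and Lemma~\ref{add}; in the exceptional case $K_j=K_j^\circ$, each is constant on the stick of $K_j+0$. They differ on that stick in the exceptional case, and on $\{K_j,K_j^\circ\}$ otherwise. Thus $p_j\to q_j$ is an arrow lying over $s_{j-1}\to s_j$.

It remains to go from $q_j$ to $p_{j+1}$ within the fiber over $s_j$. For $0<\theta<1$, the function $g^\theta:=(1-\theta)g_j+\theta g_{j+1}$ strictly decreases along every arc of $G_0(s_j)$. So the signs of $\eps_0g^\theta$ give a bi-convex extension of $s_j$, however its zeros are read. This extension is $q_j$ for $\theta$ near $0$ and $p_{j+1}$ for $\theta$ near $1$. By~(b), signs change only from $1$ to $-1$ as $\theta$ grows. At each zero we change them one pair $\{D+0,D^\circ+0\}$ at a time. These are raising double flips.
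\end{proof}

\section{Lifting paths from type A}\label{s6}

Let $d=2k$, and let $E_+$ be the set of nonnegative colors. For $A\subseteq E_+$, put $\widetilde A:=A\cup A^\circ$. The \emph{core} of a symmetric cubillage is its section by the axial subspace. It is a cubillage in $\mathbf Q(E_+,k)$, whose vertices are the sets $Y$ such that $\widetilde Y$ is a vertex of the original cubillage~\cite[Sect.~9]{DKK}.

Let $A\in Gr(E_+,k+1)$. If $Y$ alternates on $A$, then $\widetilde Y$ alternates on the $(d+1)$-set $A\cup(A\setminus\min A)^\circ$. So (F2) and~\eqref{const} give
\begin{equation}\label{core}
cor(s)(A)=s(K)\qquad\text{for every $(d+1)$-set $K\subseteq\widetilde A$.}
\end{equation}
Consequently, a double flip preserves the core, while a simple or barrel flip changes it by one flip.

\begin{theorem}\label{T3}
For every even $d=2k$, there is a mapping $\sigma\colon\mathbf Q(E_+,k)\to\SQ(n,d)$ such that $cor\circ\sigma$ is the identity and, for each arrow $t\to t'$, there is a directed path from $\sigma t$ to $\sigma t'$. Hence all directed paths lift along $cor$, and $cor$ is surjective and full.
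\end{theorem}
\begin{proof}
If $K\in Gr(E,d+1)$ has at least $k+1$ nonnegative colors, let $\topp K$ be the set of its $k+1$ greatest colors. At least one of $\topp K$ and $\topp K^\circ$ is defined. Both are defined only when $K$ consists of $0$, $k$ positive colors and $k$ negative colors. Put
\[
\sigma t(K):=\max\{t(\topp K),\,t(\topp K^\circ)\},
\]
omitting an undefined term. This function is symmetric, and~\eqref{core} returns $t$.

To check monotonicity on the stick of a $(d+2)$-set $F$, we may assume that $F$ has at least as many positive colors as negative ones. There are three cases.

1. The set $F$ has at least $k+2$ positive colors. Then the signs are those of $t$ on the stick of the $k+2$ greatest colors of $F$, with the last sign repeated.

2. We have $F=B^\circ+A$, where $A$ and $B$ consist of $k+1$ positive colors each. Then the signs are $t(B)$ taken $k+1$ times, followed by $t(A)$ taken $k+1$ times.

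3. We have $F=B^\circ+0+A$ with $|A|=k+1$ and $|B|=k$. If $t(0+B)=-1$, the signs are those of $t$ on the stick of $0+A$, with the last sign $t(A)$ repeated. Otherwise they are $1,\ldots,1,t(A),\ldots,t(A)$.

\smallskip
Now let an arrow $t\to t'$ change $t(A)$, and put $s:=\sigma t$ and $s':=\sigma t'$. Let $E'$ be the set of colors less than $\min A$. The functions $s$ and $s'$ can differ only on the family $\Delta$ of the sets $L+A$ and $(L+A)^\circ$, where $L\in Gr(E',k)$. On $\Delta$ we have $s\equiv1$. For a sign function $\phi$ on $Gr(E',k)$, obtain $s_\phi$ from $s$ by giving these two sets the sign $\phi(L)$. Then $s'=s_\psi$ for some $\psi$, and $\psi\equiv-1$ if $0\notin A$.

Let $\phi\ge\psi$. On a stick with at most one member in $\Delta$, the function $s_\phi$ agrees with $s$ or $s'$. Up to the involution, every other stick is that of $F=L'+A$ with $L'\in Gr(E',k+1)$. If $F=\widetilde A$, which means that $0\notin A$ and $L'=A^\circ$, then $s_\phi$ is monotone on it when $\phi$ is constant on $Gr(A^\circ,k)$.

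Suppose that $F\ne\widetilde A$. We claim that the first $k+1$ members $F\setminus a$, $a\in A$, of its stick lie outside $\Delta$ and have equal signs. If $0\in A$, they have $k+1$ negative colors, while members of $\Delta$ have $k$; and their sign is $t(L'^\circ)$. If $0\notin A$, they contain neither $A$ nor $A^\circ$. Their signs are then equal because they are followed by $1$'s in $s$ and by $-1$'s in $s'$.

Define $u(L'):=s(L'+(A\setminus\max A))$ for all $L'\in Gr(E',k+1)$. This function is bi-convex, since its signs on a stick are those of $s$ on a final part of a stick. By the claim, for $F\ne\widetilde A$ the function $s_\phi$ is monotone on the stick of $F$ if and only if $\phi$ does not increase along the arcs of $G(u)$ within $Gr(L',k)$. If $0\notin A$, the same construction applied to $s'$ changes only $u(A^\circ)$, so $A^\circ$ is flippable in $u$. In this case we contract the block $Gr(A^\circ,k)$, using Lemma~\ref{contr}.

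No arc of $G(u)$ leaves the set $\{\psi=-1\}$. Starting from $\phi\equiv1$, turn the classes of this set to $-1$ one by one, in the order of increasing potential. All the functions $s_\phi$ so obtained are symmetric and bi-convex. By Lemma~\ref{arrow}, they form a directed path from $s$ to $s'$. Exactly one of its arrows changes the core, and this arrow lies over $t\to t'$.
\end{proof}

\section{Fibers of the core mapping}\label{s7}

\begin{theorem}\label{T4}
For $d=4$ and any $n$, two symmetric cubillages with the same core are connected by double flips (taken in either direction). Hence Conjecture~3 is true for $d=4$.
\end{theorem}

We first reduce the problem by one dimension, for any even $d$, and then prove a lemma on three-dimensional cubillages.

\medskip\noindent\textbf{Walls.}
A \emph{wall} is a function $\lambda\colon Gr(E,d)\to\{1,0,-1\}$ that satisfies $\lambda(D^\circ)=-\lambda(D)$, is monotone on each stick, and has at most one zero on each stick. It is \emph{simple} if it vanishes only on the symmetric sets. We say that $s\in\SQ(n,d)$ \emph{contains} $\lambda$ if $\lambda$ does not increase along the arcs of $G(s)$. Part~(c) below is a symmetric version of the uniqueness of minimal elements for non-longest words~\cite{El,Ho}; for $d=2$ compare~\cite[Sect.~3]{DKKf}.

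\begin{lemma}\label{wall}
{\rm(a)} Each $s\in\SQ(n,d)$ contains a simple wall. {\rm(b)} Each wall is contained in some $s\in\SQ(n,d)$. {\rm(c)} Two symmetric cubillages containing the same wall are connected by double flips.
\end{lemma}
\begin{proof}
(a) Take $\lambda(D):=\sign(f(D)-f(D^\circ))$ for a potential $f$ of $G(s)$.

(b) By~(F1), the sets with $\lambda=1$ can be listed as $D_1,\ldots,D_r$ so that each initial part of the list is the inversion set of a cubillage of dimension $d-1$. On each stick they are then listed consecutively, starting from an end. Put $f(D_i):=r+1-i$ and $f(D_i^\circ):=-f(D_i)$, and put $f:=0$ on the zeros of $\lambda$. Then $f$ is strictly monotone on each stick. The cubillage given by~(F4) is symmetric and contains $\lambda=\sign f$.

(c) Let $s$ contain $\lambda$. If $\lambda$ is not constant on the stick of a $(d+1)$-set $P$, then it determines $s(P)$. Otherwise one of $P$ and $P^\circ$ is \emph{front}, by which we mean that $\lambda\equiv1$ on its stick. So at most one symmetric cubillage containing $\lambda$ has no front inversions, and it suffices to reach such a cubillage from $s$.

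Observe that if $D+c$ is an inversion with $c>\max D$ and $\lambda(D)=1$, then $D+c$ is front. Indeed, $D$ is then entered by arcs from all other members of the stick. Let $c$ be the greatest color occurring in a front inversion. Among the sets $D$ with $\max D<c$, $\lambda(D)=1$ and $s(D+c)=-1$, choose one entered by no arc from another such set. Put $P:=D+c$.

Any arc entering $D$ starts at a set with $\lambda=1$. So, by Lemma~\ref{add}, $P$ is flippable in the restriction of $s$ to the colors not exceeding $c$. For $c'>c$, the stick of $P+c'$ begins with $P$, and its other members are not inversions, by the observation and the choice of $c$. Thus $P$ is flippable in $s$, and so is $P^\circ$. These two sets have no common $d$-subset, since $\lambda$ takes opposite values on their sticks. Flipping both gives a symmetric cubillage that contains $\lambda$ and has fewer front inversions.
\end{proof}

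\noindent\textbf{Flips fixing the common cubes.}
The next lemma involves no symmetry. An analogous statement for weakly separated collections is due to Oh and Speyer~\cite{OS}.

We use the duality between cubillages of $Z(E,3)$ and simple arrangements of oriented pseudoplanes $H_c$, $c\in E$; see~\cite[Sect.~2.2 and Ch.~5]{OM}. The cube of type $D$ corresponds to the point $p(D)=\bigcap_{c\in D}H_c$. This point is on the positive side of $H_c$ when the vertices of the cube contain $c$. Any five pseudoplanes are arranged like five planes with normals $\xi_c$. The arcs of $G_y(s)$ join points on a common line $H_a\cap H_b$, in the direction in which this line crosses $H_y$ to its positive side.

\begin{lemma}\label{three}
Any two cubillages $\Q,\Q^*$ of $Z(E,3)$ are connected by flips that involve none of their common cubes.
\end{lemma}
\begin{proof}
Let $s,s^*$ be their sign functions. By~(F2), the cube of type $D$ is common if and only if $s(D+c)=s^*(D+c)$ for all $c\notin D$. List the triples in an order compatible with the arcs of $G(s^*)$. Let $K=\{x<y<z\}$ be the first triple that is not common, and let $M$ be the set of its predecessors in the list. By induction, it suffices to make $K$ common by flips of $\Q$ that involve no common cubes.

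Let $W$ be the set of colors $w\in E\setminus K$ with $s(K+w)\ne s^*(K+w)$. No $w\in W$ lies between $x$ and $z$. Otherwise $K$ would be an inner member of the stick of $K+w$, so this stick would contain a member of $M$, forcing $s(K+w)=s^*(K+w)$.

Add a new last color $o$ to both cubillages, giving $D+o$ the sign $1$ for $D\in M$ and $-1$ otherwise. Lemma~\ref{add} allows this, since the arcs at members of $M$ are the same in $G(s)$ and $G(s^*)$. All cubes whose types contain $o$ are common, and $K+o$ is flippable in $s^*$.

Let $T$ and $T^*$ be the closed tetrahedra bounded by $H_x,H_y,H_z,H_o$ in the two arrangements. They lie on the same sides of these pseudoplanes, and by~(F2) the sides alternate in the order $x,y,z,o$. No other pseudoplane meets $T^*$. The three vertices of $T$ on $H_o$ are common. Therefore no other pseudoplane meets the base $T\cap H_o$, and the other pseudoplanes meeting $T$ are exactly the $H_w$, $w\in W$. Each of these separates the apex $p(K)$ from the base.

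Let $V$ be the set of points $p(D)\in T$ with $y,o\notin D$. For these points $D\subseteq W+x+z$. As long as $K$ is not common, $V$ is nonempty, since it contains $p(\{x,z,w\})$ for $w\in W$.

\smallskip\noindent\textbf{Claim.} \emph{Start at a point of $V$ and move toward $H_y$ along a line $H_a\cap H_b$ through this point. Then we stay in $T$ and off $H_o$ until we reach $H_y$.}

\smallskip
If $\{a,b\}=\{x,z\}$, we move along an edge of $T$ to its apex. Otherwise the line lies in some $H_w$ with $w\in W$, so it misses the base. Suppose that $x\notin\{a,b\}$. Neither $a$ nor $b$ is between $x$ and $y$, so $\det(\xi_a,\xi_b,\xi_x)$ and $\det(\xi_a,\xi_b,\xi_y)$ have the same sign. Thus the line crosses $H_x$ and $H_y$ to their positive sides in the same direction. But $T$ is on the positive side of just one of them. So the direction that exits $T$'s side of $H_y$ enters $T$'s side of $H_x$, and we cannot leave $T$ through $H_x$. The same applies to $H_z$, which proves the Claim.

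\smallskip
These moves follow the arcs of $G_y(s)$, either all forward or all backward. By acyclicity, there is a point $p(D)\in V$ from which each of the three lines reaches $H_y$ before any other triple point. By Lemma~\ref{add}, $D+y$ is flippable. The four points of its capsid lie in $T$ and off $H_o$. None of them is common: a common point of $T$ also lies in $T^*$, so it is a vertex of $T^*$, and hence is either $p(K)$ or a point of $H_o$.

Flip $D+y$. This removes $p(D)$ from $V$ and adds nothing to $V$, as no other triple avoiding $y$ is affected. So $K$ becomes common after finitely many steps. Deleting $o$ gives the required flips.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $s,s'\in\SQ(n,4)$ have the same core, and let $\lambda,\lambda'$ be simple walls contained in them. Call a set \emph{paired} if it contains two colors $a,a^\circ$ with $a\ne0$.

The two walls agree on all paired $4$-sets. Indeed, a non-symmetric paired $4$-set belongs to the stick of some $P=\{a,a^\circ,b,b^\circ,x\}$. This stick has a zero at $P\setminus x$, so both walls are determined on it by the sign $s(P)=s'(P)$, which is a value of the core by~\eqref{core}.

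Replacing zeros by $1$ turns $\lambda,\lambda'$ into cubillages $\Q,\Q'$ of $Z(E,3)$ in which every symmetric $4$-set is flippable. By~(F2), all cubes of paired types are common to $\Q$ and $\Q'$. Let $\mathcal N$ be the union of these cubes.

Let $\rho$ be the reflection of $\mathbb R^3$ in the plane $\Pi=\{x_2=0\}$. It interchanges $\xi_c$ and $\xi_{c^\circ}$. By~(F2), it transforms a sign function $u$ into $F\mapsto-u(F^\circ)$. So $\rho\Q$ is obtained from $\Q$ by flipping all capsids of symmetric types, and these lie in $\mathcal N$. Consequently, $\rho$ maps a cube of $\Q$ of unpaired type $D$ to the cube of $\Q$ of type $D^\circ\ne D$, and the interior of such a cube misses $\Pi$. No two-dimensional face is parallel to $\Pi$. It follows that $\Pi\cap Z(E,3)\subseteq\mathcal N$. The same symmetry holds for $\Q'$.

Connect $\Q$ to $\Q'$ as in Lemma~\ref{three}. The capsids used contain no cube of $\mathcal N$, so each lies on one side of $\Pi$. Discard the flips in the half-space $x_2\le0$, and perform each remaining flip together with its mirror image. The cubes outside $\mathcal N$ in the half-space $x_2\ge0$ change as before, and the other cubes outside $\mathcal N$ remain their mirror images. So the new sequence also ends at $\Q'$.

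Restoring the zeros on symmetric sets, we obtain simple walls $\lambda=\lambda_0,\ldots,\lambda_r=\lambda'$. Two consecutive ones differ on a pair $F,F^\circ$. These two sets and the symmetric $4$-sets are types of capsids without common cubes, so they are pairwise non-adjacent. Hence $(\lambda_{j-1}+\lambda_j)/2$ is a wall. By Lemma~\ref{wall}(b), it is contained in some $s_j\in\SQ(n,4)$. Since it has at most one zero on each stick, $s_j$ contains both $\lambda_{j-1}$ and $\lambda_j$. Now any two neighbors in the sequence $s,s_1,\ldots,s_r,s'$ contain a common wall, and Lemma~\ref{wall}(c) completes the proof.
\end{proof}

\section{Homotopy type and a remaining question}\label{s8}

By Theorem~\ref{T1}, the poset $\SQ(n,d)$ has a least element $\hat0$ and a greatest element $\hat1$. Removing them gives its \emph{proper part}. Rambau~\cite{R} proved that the proper parts of the higher Bruhat orders of type $A$ are homotopy spheres. Lemma~\ref{key} allows us to follow his proof, which rests on the next statement.

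\medskip\noindent\textbf{Suspension Lemma}~\cite{R}. \emph{Let $P,Q$ be bounded posets with $\hat0_Q\ne\hat1_Q$. Let $P$ be partitioned into green and red elements, and let $f\colon P\to Q$ and $i,j\colon Q\to P$ be order-preserving. Assume that:
{\rm(i)} the green elements form an order ideal;
{\rm(ii)} $fi$ and $fj$ are the identity;
{\rm(iii)} the image of $i$ is green and the image of $j$ is red;
{\rm(iv)} $if(p)\le p\le jf(p)$ for all $p\in P$;
{\rm(v)} $\hat0_P$ is the only green element of $f^{-1}(\hat0_Q)$, and $\hat1_P$ is the only red element of $f^{-1}(\hat1_Q)$.
Then the proper part of $P$ is homotopy equivalent to the suspension of the proper part of $Q$.}

\begin{theorem}
For $n>d$, the proper part of $\SQ(n,d)$ is homotopy equivalent to a sphere of dimension $\lceil(n-d)/2\rceil-2$.
\end{theorem}
\begin{proof}
For $n\le d+2$, the poset has two elements, so its proper part is the empty sphere $S^{-1}$. Let $n>d+2$, and take $P=\SQ(n,d)$ and $Q=\SQ(n-2,d)$. Let $f$ delete the colors $m$ and $m^\circ$. Let $i$ and $j$ give the sign $1$ and $-1$, respectively, to all sets meeting $\{m,m^\circ\}$. These mappings preserve the order by Lemma~\ref{arrow}. Call $s$ red if the set $K_0$ of the $d+1$ greatest colors is an inversion, and green otherwise.

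Conditions (i)--(iii) are immediate. Condition~(iv) follows from Lemma~\ref{key} applied to $s$ and $-s$. For~(v), let $s\ne\hat0_P$ and $f(s)=\hat0_Q$. By~(F1), some inversion $K$ of $s$ is flippable in the standard cubillage. Such a $K$ is an end of each stick containing it, so it consists of consecutive colors. It also meets $\{m,m^\circ\}$. Hence $K$ is $K_0$ or $K_0^\circ$, and $s$ is red. The other half of~(v) follows by $s\mapsto-s$. Induction on $n$ finishes the proof.
\end{proof}

Of the three conjectures in~\cite{DKK}, only the connectedness of the fibers of $cor$ for even $d\ge6$ is left open. Lemma~\ref{wall} is available in those dimensions as well, but our proof of Lemma~\ref{three} is specific to dimension three.

\end{document}
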